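\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\inlinesubsection}[1]{\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection\ #1. }}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{\textbf{Exponentially large singular strata\\ under lower Ricci curvature bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
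\maketitle

\begin{abstract}\noindent
We show that the constant in the Cheeger--Jiang--Naber estimate for the quantitative stratum $\cS^k_\epsilon$ of an $n$--dimensional Ricci limit space of volume ratio $v$ is at least $\exp(c\,\epsilon^{1-(n-k)}\log(1/v))$, for every $k\le n-3$. Thus the dependence on the volume cannot be removed, which answers a question of Li--Naber, and the polynomial bound that they conjectured for Alexandrov spaces has no analogue for Ricci curvature. For a version of the zero stratum defined by geodesics we prove a matching upper bound.
\end{abstract}

\section{Introduction}
A noncollapsed Ricci limit space $(X,p)$ is a pointed Gromov--Hausdorff limit of complete Riemannian $n$--manifolds $(M_i,p_i)$ with
\begin{equation*}
\Ric_{M_i}\ge-(n-1),\qquad \vol(B_1(p_i))\ge v\,\omega_n>0,
\end{equation*}
where $\omega_n$ is the volume of the Euclidean unit ball. By the work of Cheeger--Colding \cite{CC0,CC1}, the tangent cones of $X$ are metric cones, and the points where no tangent cone splits off $\R^{k+1}$ form a set of Hausdorff dimension at most $k$.

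A quantitative form of this stratification was introduced by Cheeger--Naber \cite{ChN}. Following \cite{LN}, we call a ball $B_r(x)$ \emph{$(k,\epsilon)$--splitting} if it is within Gromov--Hausdorff distance $\epsilon r$ of an $r$--ball in a metric product $\R^k\times Z$, and we put
$$\cS^k_{\epsilon,r}=\{x\mid B_s(x)\text{ is not $(k+1,\epsilon)$--splitting for any }s\in[r,1]\},\qquad \cS^k_\epsilon=\bigcap_{r>0}\cS^k_{\epsilon,r}.$$
Cheeger--Jiang--Naber \cite{CJN} proved that
\begin{align}
\vol\big(B_r(\cS^k_{\epsilon,r})\cap B_1(p)\big)&\le C(n,v,\epsilon)\,r^{n-k},\label{CJN1}\\
\cH^k\big(\cS^k_\epsilon\cap B_1(p)\big)&\le C(n,v,\epsilon).\label{CJN2}
\end{align}
In \cite{ChN,CJN} the factor $Z$ is required to be a cone. This can only enlarge the strata, so the lower bounds below hold for either definition. The power of $r$ in \eqref{CJN1} is optimal. The constant comes from compactness arguments, and the proof does not reveal its size.

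For Alexandrov spaces of curvature at least $-1$, Li--Naber \cite{LN} proved both estimates with a constant independent of $v$. They also conjectured that in that setting
\begin{equation}\label{LNconj}
\cH^k\big(\cS^k_\epsilon\cap B_1(p)\big)\le C(n)\,\epsilon^{1-(n-k)}.
\end{equation}
The exponent can be seen on a convex polytope in $\R^n$. The normal cones at its vertices have disjoint interiors, so at most $C(n)\epsilon^{1-n}$ of them contain a spherical cap of radius $\epsilon$. Whether the dependence on $v$ can also be removed under a lower Ricci bound is left as an open question in \cite[Section 1]{LN}. One may further ask whether \eqref{LNconj}, or any bound polynomial in $1/\epsilon$, holds for Ricci limit spaces once $v$ is fixed.

We answer both questions in the negative. The best constant is at least exponential in the right hand side of \eqref{LNconj}. Let $\cR(n,v)$ be the class of pointed limits of complete Riemannian $n$--manifolds with $\Ric\ge0$ in which every ball of radius $r$ has volume at least $v\,\omega_nr^n$.

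\begin{theorem}\label{thm:measure}
Let $n\ge3$, $0\le k\le n-3$ and $v_0\in(0,1)$. There is $c=c(n,v_0)>0$ such that for every $v\in(0,v_0]$ there is a space $(X,p)\in\cR(n,v)$ with
\begin{equation*}
\cH^k\big(\cS^k_\epsilon\cap B_1(p)\big)\ge\exp\Big(c\,\epsilon^{1-(n-k)}\log\frac1v\Big)
\end{equation*}
for all $\epsilon\in(0,c]$.
\end{theorem}

Note that one space works for all small $\epsilon$, and that $v$ may be as close to $1$ as we like. The same growth occurs in \eqref{CJN1} for smooth manifolds.

\begin{theorem}\label{thm:volume}
Let $n,k,v_0$ be as above. There is $c=c(n,v_0)>0$ such that for all $v\in(0,v_0]$ and $\epsilon\in(0,c]$ there are a smooth Riemannian manifold $(M,p)\in\cR(n,v)$ and $r\in(0,1)$ with
\begin{equation*}
\vol\big(B_r(\cS^k_{\epsilon,r})\cap B_1(p)\big)\ge\exp\Big(c\,\epsilon^{1-(n-k)}\log\frac1v\Big)\,r^{n-k}.
\end{equation*}
\end{theorem}

In particular, already in dimension three, the constants in \eqref{CJN1} and \eqref{CJN2} cannot be taken of the form $C(n,\epsilon)\,v^{-A(n)}$, nor of the form $C(n,v)\,\epsilon^{-A(n,v)}$.

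For $k=0$ we can show that this rate is exact, if the failure to split is measured by geodesics. We call $x\in X$ an \emph{$\epsilon$--corner} if every unit speed minimizing geodesic $\gamma:[-L,L]\to X$ with $L\le1$ satisfies
$$d(x,\gamma(0))\ge\epsilon L.$$
Let $N(n,v,\epsilon)$ be the supremum, over $(X,p)\in\cR(n,v)$, of the number of $\epsilon$--corners in $B_1(p)$.

\begin{theorem}\label{thm:corners}
For $n\ge3$ there are $c(n),C(n)>0$ such that, for all $v\in(0,\frac12]$ and $\epsilon\in(0,c(n)]$,
\begin{equation*}
c(n)\,\epsilon^{1-n}\log\frac1v\le\log N(n,v,\epsilon)\le C(n)\,\epsilon^{1-n}\log\frac1v.
\end{equation*}
\end{theorem}

All three lower bounds follow from the branching Theorem \ref{thm:branching}, which is a construction in dimension $m=n-k$ out of two kinds of pieces. A \emph{fork}, built in Lemma \ref{lem:fork}, is a convex hypersurface with two conical points which is itself a cone near infinity. Seen from either point it is about $\epsilon$--far from splitting at every scale, while its density changes only by a factor $1+O(\epsilon^{m-1})$. One cannot simply place a new fork at each conical point, because the links there have the wrong shape. A \emph{neck}, built in Lemma \ref{lem:neck}, corrects the shape over a long range of scales, without coming close to splitting and at an arbitrarily small cost in density. This is the only step where we leave the class of nonnegative sectional curvature. Alternating the two pieces doubles the number of conical points at each generation, and about $\epsilon^{1-m}\log(1/v)$ generations fit between the densities $v$ and $1$.

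The neck is a variant of the construction of Colding--Naber \cite{CoN} of limit spaces with non--unique tangent cones, which in turn extends an example of Perelman \cite{Per1}. The examples of Perelman \cite{Per2} and Menguy \cite{Men} already show that a noncollapsed space can have arbitrarily many small regions that are far from splitting. By \eqref{CJN2}, most such regions must lie in larger balls that almost split, and this is what we have to avoid. In high dimensions, the collapsed limits of Pan--Wei \cite{PW}, whose singular sets have very large Hausdorff dimension, indicate that some dependence on $v$ is necessary. Doubling a point set at widely separated scales is a classical way to produce exponentially many points without large angles, see Erd\H os--F\"uredi \cite{EF}. The upper bound in Theorem \ref{thm:corners} counts the scales at which a monotone quantity drops, as in \cite{ChN}.

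We do not prove a matching upper bound for the sets $\cS^k_\epsilon$ themselves, and the construction gives nothing for $k=n-2$. Conjecture \eqref{LNconj} for Alexandrov spaces is not affected by our examples, which show that a proof of it has to use more than the Ricci bound.

\section{Preliminaries}
Here we collect the facts on convex hypersurfaces that we need, and a criterion for a ball not to split. Throughout, $m\ge3$, $k\ge0$ and $n=m+k$. Unless stated otherwise, $C$ denotes a constant depending only on $n$.

\inlinesubsection{Comparing balls and convex graphs}
For pointed proper length spaces $(X,x)$ and $(Y,y)$, let $\Delta_r(X,x;Y,y)$ be $r^{-1}$ times the infimum of the distortions of the correspondences between $\bar B_r(x)$ and $\bar B_r(y)$ that relate $x$ to $y$. This quantity is at most $2$ and satisfies the triangle inequality.

Suppose that a correspondence of distortion $h$, between subsets containing these two balls, relates $x$ to $y$. Moving points by at most $h$ along geodesics towards the centers, we get
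\begin{equation}\label{restrict}
\Delta_r(X,x;Y,y)\le 3h/r.
\end{equation}
In particular, multiplying both spaces by $\R^k$ increases $\Delta_r$ by a factor of at most $3$.

For a convex function $F:\R^m\to\R$, let $\Gamma_F$ be its graph with the intrinsic metric $d_F$. We identify $\Gamma_F$ with $\R^m$, so that $d_F(\xi,\xi')\ge|\xi-\xi'|$. By the Gauss equation, $\Gamma_F$ has nonnegative sectional curvature wherever $F$ is smooth.

\begin{lemma}\label{lem:graphs}
If $F,G$ are convex and $|F-G|\le h$ on $\{|\xi-o|\le4\rho\}$, then $\Delta_\rho(\Gamma_F,o;\Gamma_G,o)\le Ch/\rho$.
\end{lemma}

\begin{proof}
We may assume $4h\le\rho$. Let $\xi,\xi'$ be within $d_F$--distance $2\rho$ of $o$. A shortest path between them in $\Gamma_F$ lies over $\{|\xi-o|\le4\rho\}$. Translate it down by $h$ and join its ends to $\Gamma_G$ by vertical segments, each of length at most $2h$. The resulting path lies on or below $\Gamma_G$. The nearest point projection to the epigraph of $G$ maps it into $\Gamma_G$ and does not increase its length. Hence $d_G(\xi,\xi')\le d_F(\xi,\xi')+4h$. By symmetry, $|d_F-d_G|\le4h$ on the union of the two $\rho$--balls, and \eqref{restrict} applies.
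\end{proof}

By mollification and Lemma \ref{lem:graphs}, every $\Gamma_F$ is an Alexandrov space of nonnegative curvature.

We will use the regularized maximum $M_\varrho(t_1,\dots,t_j)$, obtained by convolving $\max(t_1,\dots,t_j)$ in each variable with an even mollifier supported in $[-\varrho,\varrho]$, see \cite[Lemma I.5.18]{Dem}. It is smooth, convex and non--decreasing in each variable, and $\max\le M_\varrho\le\max+\varrho$. An argument which is smaller than another one by at least $2\varrho$ can be omitted, and $M_\varrho(t)=t$.

\inlinesubsection{Convex cones}
Write $\xi=(z,w)\in\R\times\R^{m-1}$ and $e=(1,0)$. Let $\cK$ be the family of non--empty compact convex subsets of $\R^m$ that are invariant under the action of $O(m-1)$ on $w$. For $K\in\cK$ with support function $h_K$, the graph $C_K=\Gamma_{h_K}$ is the metric cone over $\Sigma_K=C_K\cap\Sph^m$. This link is a hypersurface of revolution with two poles, lying over $\pm e$. We set
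$$\theta(K)=\frac{\vol(\Sigma_K)}{\vol(\Sph^{m-1})},\qquad \ell(K)=\text{the length of a meridian of }\Sigma_K.$$
We call $K$ \emph{regular} if $h_K$ is smooth away from the origin with Hessian of rank $m-1$. Convex Minkowski combinations of regular bodies are regular. The usual regularization of convex bodies commutes with orthogonal maps \cite[Section 3.4]{Sch}. Thus any $K\in\cK$ with non--empty interior is a Hausdorff limit of regular bodies containing $K$, and also of regular bodies contained in the interior of $K$.

\begin{lemma}\label{lem:cones}
The following hold.
\begin{enumerate}
\item $\theta$ and $\ell$ are continuous on $\cK$. If $L\subset K$ then $\theta(K)\le\theta(L)$ and $\ell(K)\le\ell(L)$.
\item $\diam\Sigma_K\le\ell(K)$.
\item If $K$ is regular then $\Sigma_K$ is a smooth sphere with sectional curvature greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link bounds the spherical convex set cut out by the epigraph of $h_K$. By Crofton's formula, its volume is proportional to the measure of the great circles meeting this set. This measure is continuous in $K$ and does not increase when $K$ grows. The same argument applies to $2\ell(K)$, which is the perimeter of the section of this set by a great $2$--sphere containing a meridian. This proves (1).

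Two points at distances $t_1,t_2$ from one pole are joined through the poles by paths of lengths $t_1+t_2$ and $2\ell(K)-t_1-t_2$, which gives (2). If $K$ is regular, then $\Sigma_K$ has definite second fundamental form in $\Sph^m$, and (3) is the Gauss equation.
\end{proof}

\inlinesubsection{A criterion for non--splitting}
We need the distance to a product to be bounded below linearly by the angle defect. The excess of a triangle would only give its square, so we use the parallelogram law.

\begin{lemma}\label{lem:nonsplit}
There is $c_0=c_0(n)>0$ with the following property. Let $X$ be a proper length space, $x,o\in X$, $d(x,o)\le r/4$ and $0<\rho\le r/4$. Let $\Sigma$ be a compact length space with $\diam\Sigma\le\pi-\eta$, where $\eta\in(0,1]$, and let $*$ be the tip of the cone $C(\Sigma)$. If
$$\Delta_\rho(X,o;C(\Sigma),*)\le c_0\eta,$$
then $B_r((0,x))\subset\R^k\times X$ is not $(k+1,c_0\eta\rho/r)$--splitting.
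\end{lemma}

\begin{proof}
Identify $X$ with $\{0\}\times X$ and put $h=c_0\eta\rho$. If the claim fails, there is a correspondence of distortion at most $3h$ between $B_r(x)\subset\R^k\times X$ and a ball $B_r(y)\subset\R^{k+1}\times Z$. We denote corresponding points by $U$ and $U'$, and write translations along $\R^{k+1}$ additively.

All of $B_r(y)$ is within $r+3h$ of $x'$. For $u\in\R^{k+1}$ with $|u|<r$ we have
$$2|u|^2+2d^2(x',y)=d^2(x',y+u)+d^2(x',y-u)\le2(r+3h)^2.$$
For $c_0$ small this gives $d(x',y)\le r/8$, and so $d(o',y)\le r/2$.

In each space, with base point $o$, $o'$ or $*$, define
$$\langle U,W\rangle=\tfrac12\big(|U|^2+|W|^2-d^2(U,W)\big),$$
where $|\cdot|$ is the distance to the base point. For points within $\rho$ of the base point, passing to corresponding points changes this number by at most $Ch\rho$.

Let $E_j=(\frac\rho2e_j,o)$, where $e_1,\dots,e_k$ is the standard basis of $\R^k$. Choose $u\in\R^{k+1}$ with $|u|=\rho/2$ orthogonal to the $k$ vectors joining the Euclidean component of $o'$ to those of the $E_j'$. The points $U'_\pm=o'\pm u$ lie in $B_r(y)$ and satisfy
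\begin{equation}\label{parallelogram}
\langle U_\pm',E_j'\rangle=0,\qquad \langle U_+',W'\rangle+\langle U_-',W'\rangle=0\quad\text{for all }W'.
\end{equation}
Write $U_\pm=(u_\pm,q_\pm)\in\R^k\times X$. The first identity gives $|u_\pm|\le Ch$, and hence $|d(o,q_\pm)-\rho/2|\le Ch$.

The points $q^*_\pm\in C(\Sigma)$ corresponding to $q_\pm$ are therefore at distance at least $\rho/4$ from the tip. Their directions have a midpoint in $\Sigma$, at distance at most $(\pi-\eta)/2$ from each. Let $W^*$ be the point of $C(\Sigma)$ in that direction with $|W^*|=\rho/2$, so that $\langle q^*_\pm,W^*\rangle\ge\frac18\rho^2\sin(\eta/2)$. If $W\in X$ corresponds to $W^*$, then $\langle U_\pm,W\rangle=\langle q_\pm,W\rangle$. The second identity in \eqref{parallelogram} now yields
$$\tfrac14\rho^2\sin(\eta/2)\le Ch\rho=Cc_0\eta\rho^2,$$
which is false for $c_0$ small.
\end{proof}

\section{Forks and necks}
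In this section we first describe the model spaces that our examples resemble at every scale, and then construct the two pieces from which the examples are assembled.

\inlinesubsection{Model spaces}
For $\alpha\in(0,1)$ and $\beta\in(0,1]$ put
$$a=\sqrt{\alpha^{-2}-1},\qquad b=a\alpha\beta=\beta\sqrt{1-\alpha^2},\qquad D=\{z=0,\ |w|\le a\}.$$
Let $P=P_{\alpha,\beta}$ be the convex hull of $D$ and $be$, and let $Q=Q_{\alpha,\beta}$ be the convex hull of $D$ and $\pm be$. Thus
$$h_P=\max(a|w|,bz),\qquad h_Q=\max(a|w|,b|z|).$$
We also set
$$F=F_{\alpha,\beta}=\max\big(a|w|,\,b(|z|-1)\big).$$
This function is convex and even in $z$, and
\begin{equation}\label{Fprops}
F(\xi)=h_P(\xi-e)\quad\text{for }z\ge0,\qquad h_Q-b\le F\le h_Q\quad\text{on }\R^m.
\end{equation}
The exponent in our theorems comes from the next lemma: the diameter of the link drops to first order in $\beta$, and its volume only to order $m-1$.

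\begin{lemma}\label{lem:PQ}
There is $A=A(m)>0$ such that
$$\alpha^{m-2}(1-A\beta^{m-1})\le\theta(Q)\le\theta(P)\le\alpha^{m-2},\qquad \ell(Q)\le\ell(P)\le\pi-\tfrac12(1-\alpha)\beta.$$
\end{lemma}

\begin{proof}
With $s=|w|/\alpha$, the graph $C_D$ of $a|w|$ has the metric $dz^2+ds^2+\alpha^2s^2g_{\Sph^{m-2}}$. Writing $(z,s)=(\cos t,\sin t)$, its link is $dt^2+\alpha^2\sin^2t\,g_{\Sph^{m-2}}$, $t\in[0,\pi]$. Hence $\theta(D)=\alpha^{m-2}$. Since $D\subset P\subset Q$, by Lemma \ref{lem:cones} only the first and the last inequality remain to be shown.

The cones $C_Q$ and $C_D$ coincide where $s\ge\beta|z|$. In $\Sigma_D$ this excludes two polar caps of radius $\arctan\beta$, which make up a fraction at most $A\beta^{m-1}$ of the volume. This is the first inequality.

A meridian of $\Sigma_P$ follows that of $\Sigma_D$ from $t=\pi$ to $t=\arctan\beta$. It then runs inside the graph of $bz$, from the direction $(z,|w|,h_P)=(1,\alpha\beta,b)$ to the direction $(1,0,b)$. Therefore
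$$\ell(P)=\pi-\arctan\beta+\arctan\frac{\alpha\beta}{\sqrt{1+b^2}}\le\pi-\int_{\alpha\beta}^\beta\frac{dt}{1+t^2}\le\pi-\tfrac12(1-\alpha)\beta.\qedhere$$
\end{proof}

From now on fix $\bar\alpha\in(0,1)$, and for $i\ge1$ put
$$\beta_i=2^{-i},\qquad \eta_i=\tfrac14(1-\bar\alpha)\beta_i.$$
For $\alpha\le\bar\alpha$ and $\beta=\beta_i$ we then have $\ell(Q)\le\ell(P)\le\pi-2\eta_i$.

\begin{definition}
A model of level $i$ is a pointed space of one of the following two kinds:
\begin{enumerate}
\item[m1)] the cone over a Riemannian $(m-1)$--sphere with sectional curvature at least $1$ and diameter at most $\pi-\eta_i$, based at its tip;
\item[m2)] the graph of $F_{\alpha,\beta_i}$ for some $\alpha\le\bar\alpha$, based at $e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:models}
There are $c_1=c_1(n,\bar\alpha)\in(0,1)$ and numbers $\sigma_i>0$ with the following property. Let $(X,x)$ be a proper length space with $\Delta_r(X,x;Y,y)\le2\sigma_i$ for some model $(Y,y)$ of level $i$. Then
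\begin{enumerate}
\item the ball $B_r((0,x))\subset\R^k\times X$ is not $(k+1,c_1\beta_i)$--splitting;
\item every unit speed minimizing geodesic $\gamma:[-L,L]\to X$ with $L=r/2$ has $d(x,\gamma(0))\ge c_1\beta_iL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices, by \eqref{restrict}, to show that no ball about $(0,y)$ in $\R^k\times Y$ is $(k+1,2c_1\beta_i)$--splitting. For a cone this is Lemma \ref{lem:nonsplit} with $o=y$ and $\rho=r/4$.

Let $Y=\Gamma_F$ be as in m2), and let $R_0=R_0(n,\bar\alpha)\ge4$ be large. If $r\le R_0$, take $o=e$ and $\rho=r/(4R_0)$. By \eqref{Fprops} and Lemma \ref{lem:graphs} we have $\Delta_\rho(Y,e;C_P,*)=0$. If $r\ge R_0$, take $o=0$ and $\rho=r/4$. Then $d_F(0,e)=1\le r/4$, and in the same way
$$\Delta_\rho(Y,0;C_Q,*)\le C\beta_i/R_0\le c_0\eta_i.$$
In both cases Lemma \ref{lem:nonsplit} shows that the ball is not $(k+1,c_0\eta_i/(4R_0))$--splitting. This proves (1).

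For (2), observe that each model is an $m$--dimensional Alexandrov space of nonnegative curvature in which all comparison angles at $y$ are at most $\pi-\eta_i$. Nonnegative curvature and this bound pass to pointed limits. In any such limit, consider a minimizing geodesic of length $2L$ whose endpoints are at distances $d_\pm$ from $y$ and whose midpoint is at distance $d_0$. The angle bound and triangle comparison give
$$4L^2\le(1+\cos\eta_i)(d_+^2+d_-^2)\le(1+\cos\eta_i)(2L^2+2d_0^2),$$
so $d_0\ge L\tan(\eta_i/2)$. Decrease $c_1$ so that $c_1\beta_i<\eta_i/2$ for all $i$.

Suppose that, for some $i$, (2) fails however small $\sigma_i$ is. Rescale the counterexamples to $r=1$ and pass to a limit of the models. The points $\gamma(0)$ and $\gamma(\pm L)$ lie in $B_1(x)$. Along a subsequence they converge to the midpoint and the endpoints of a minimizing geodesic with $d_0\le c_1\beta_iL$, which is a contradiction.
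\end{proof}

\begin{definition}
A point $x$ of a proper length space $X$ is $i$--sharp if there is $\tau<1$ such that for every $r>0$ there are $j\le i$ and a model $(Y,y)$ of level $j$ with $\Delta_r(X,x;Y,y)\le\tau\sigma_j$.
\end{definition}

This property is scale invariant, and an $i$--sharp point is $i'$--sharp for all $i'\ge i$.

\inlinesubsection{Construction of forks}
In order to be glued, our pieces must be exactly conical near their singular points and near infinity.

\begin{definition}
A block is a proper length space which is a smooth Riemannian $m$--manifold with $\Ric\ge0$ away from finitely many points, called vertices, and which satisfies the following.
\begin{enumerate}
\item[b1)] Near each vertex the Riemannian metric is that of $C_K$ near its tip, for some regular $K\in\cK$. We say that the vertex has type $K$.
\item[b2)] Outside a compact set the Riemannian metric is that of $C_{K'}$ outside a ball about its tip, for some regular $K'\in\cK$. We say that the end has type $K'$.
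\end{enumerate}
\end{definition}

\begin{lemma}[forks]\label{lem:fork}
Let $\alpha\le\bar\alpha$ and $\beta=\beta_i$. Let $P'\subset\operatorname{int}P$ and $Q'\supset Q$ be regular bodies sufficiently close to $P$ and $Q$. Then there is a block whose end has type $Q'$ and which has exactly two vertices, both $i$--sharp and of type $P'$.
\end{lemma}

\begin{proof}
Let both Hausdorff distances be at most $\delta\in(0,1)$. Define
$$F_1(\xi)=h_{P'}(\xi-e),\qquad F_2(z,w)=F_1(-z,w),\qquad F_3=h_{Q'}-b-1,\qquad G=M_\varrho(F_1,F_2,F_3).$$
The function $G$ is convex. The $F_j$ are smooth except at $e$, $-e$ and $0$ respectively.

Since $P'\subset\{z>0\}$, we have $F_2(e)=h_{P'}(-2e)<0$. Also $F_3(e)\le\delta-1<0=F_1(e)$. So for small $\varrho$ we have $G=F_1$ on a fixed neighborhood of $e$, and likewise $G=F_2$ on a fixed neighborhood of $-e$. Next, $F_3(0)<-1<F_1(0)$, so $G$ is smooth near $0$. Finally, $P'$ and its mirror image lie in the interior of $Q'$, so $G=F_3$ outside a compact set. Hence $\Gamma_G$ is a block with two vertices $\pm e$ of type $P'$ and an end of type $Q'$.

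Let $\rho(\xi)=\min(|\xi-e|,|\xi+e|)$. We have $F_1,F_2\le F$, and \eqref{Fprops} gives
$$F_3\le F+\delta|\xi|-1\le F+\delta\rho,\qquad \max(F_1,F_2)\ge F-\delta\rho.$$
As $G=\max_jF_j$ near $\pm e$, it follows that $|G-F|\le2\delta\rho$ on $\R^m$ when $\varrho$ is small. By Lemma \ref{lem:graphs} and the symmetry of $F$,
$$\Delta_r(\Gamma_G,\pm e;\Gamma_F,e)\le C\delta\quad\text{for all }r>0.$$
Both vertices are therefore $i$--sharp once $C\delta<\sigma_i$.
\end{proof}

\inlinesubsection{Construction of necks}
The metric in the next lemma follows the ansatz of Colding--Naber \cite{CoN}. We give the computation, since we need exactly conical ends and control of all the intermediate cones.

\begin{lemma}[necks]\label{lem:neck}
Let $K_0,K_1,L\in\cK$ be regular, with
$$L\subset K_0\cap K_1,\qquad \ell(L)<\pi-\eta_i,\qquad \theta(K_1)<\theta(K_0).$$
Then there is a block whose end has type $K_1$ and which has exactly one vertex, $i$--sharp and of type $K_0$.
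\end{lemma}

\begin{proof}
Join $K_0$ to $L$ and then $L$ to $K_1$ by Minkowski interpolation, parametrized so that $h_{K_s}$, $s\in[0,1]$, is smooth in $s$. Each $K_s$ is regular, contains $L$, and is contained in $K_0$ or in $K_1$. By Lemma \ref{lem:cones}, $\theta(K_s)\ge\theta(K_1)$ and $\diam\Sigma_{K_s}\le\ell(L)$. Scale $\Sigma_{K_s}$ down to the volume of $\Sigma_{K_1}$. This gives a smooth family of metrics $g_s$ on $\Sph^{m-1}$ of equal volume, with
$$\sec g_s>1,\qquad\diam g_s\le\ell(L).$$
By Moser's theorem \cite{Mos}, after pulling back by an isotopy we may assume that their volume forms agree, that is $\tr_{g_s}\dot g_s=0$.

Now $g_1$ is the metric of $\Sigma_{K_1}$, and $\lambda^2g_0$ is that of $\Sigma_{K_0}$, where $\lambda^{m-1}=\theta(K_0)/\theta(K_1)>1$. In particular $\sec g_0>\lambda^2$. Choose $\mu\in(1,\lambda)$ such that
$$\sec g_s>\mu^2\quad\text{for all }s\in[0,1],\qquad\mu\,\ell(L)<\pi-\eta_i.$$
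Fix smooth functions $\chi:\R\to[1,\lambda]$ and $\zeta:\R\to[0,1]$ with
\begin{gather*}
\chi=\lambda\text{ on }(-\infty,0],\qquad\chi'<0\text{ on }(0,3),\qquad\chi(1)=\mu,\qquad\chi=1\text{ on }[3,\infty),\\
\zeta=0\text{ on }(-\infty,1],\qquad\zeta=1\text{ on }[2,\infty).
\end{gather*}
For a large number $T$ put $u=T^{-1}\log r$, and consider on $(0,\infty)\times\Sph^{m-1}$ the metric
$$dr^2+\phi(r)^2g_{s(r)},\qquad\text{where}\quad\phi(0)=0,\quad\phi'(r)=\chi(u),\quad s(r)=\zeta(u).$$
In the rest of this proof the constants may depend on all the choices above, but not on $T$. Uniformly in $r$,
\begin{equation}\label{slow}
\frac{\phi}r=\int_0^1\chi\Big(u+\frac{\log t}T\Big)dt=\chi(u)+O(T^{-1}),\qquad r\phi''=\frac{\chi'(u)}T,\qquad r|s'|+r^2|s''|=O(T^{-1}).
\end{equation}
For $u\le0$ we have $\phi=\lambda r$, so the completion has one vertex $o$, of type $K_0$. For $u\ge3$ we have $\phi=r+\text{const}$, so the end has type $K_1$.

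We check the Ricci curvature. For $u\le1$ and for $u\ge2$ the metric is a warped product with $\phi''\le0$, whose fiber has sectional curvature greater than $(\phi')^2$. Its sectional curvature is then nonnegative. Let $1\le u\le2$. The level sets of $r$ have shape operator and mean curvature
$$S=\frac{\phi'}\phi I+\frac{s'}2g_s^{-1}\dot g_s,\qquad H=(m-1)\frac{\phi'}\phi.$$
For a unit vector $V$ tangent to a level set, the Riccati, Codazzi and Gauss equations give, with \eqref{slow},
\begin{align*}
\Ric(\partial_r,\partial_r)&=-H'-|S|^2=-(m-1)\frac{\phi''}\phi-\frac{(s')^2}4|\dot g_s|_{g_s}^2\ge\Big(\frac cT-\frac C{T^2}\Big)\frac1{r^2},\\
|\Ric(\partial_r,V)|&=|(\operatorname{div}S)(V)-V(H)|\le\frac C{Tr^2},\\
\Ric(V,V)&=\Ric_{g_s}(V,V)-\langle(HS+\partial_rS)V,V\rangle\\
&\ge(m-2)\,\frac{\min\sec g_s-(\phi')^2}{\phi^2}-\frac C{Tr^2}\ge\Big(c-\frac CT\Big)\frac1{r^2}.
\end{align*}
Here we used that $\chi'\le-c$ and $\chi\le\mu$ on $[1,2]$, and that $m\ge3$. After multiplying by $r^2$, the product of the two diagonal terms is at least $c/T$, while the square of the mixed term is at most $C/T^2$. So $\Ric>0$ in this region for large $T$, and we have a block.

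It remains to see that $o$ is $i$--sharp. Given $R>0$, let $u_0=T^{-1}\log R$ and let $Y$ be the cone over $\chi(u_0)^2g_{\zeta(u_0)}$. If $u_0\le1$, this link is $\Sigma_{K_0}$ scaled by a factor at most $1$. If $u_0\ge1$, then $\chi(u_0)\le\mu$. In either case $Y$ is a model of level $i$. Fix $t\in(0,1)$. By \eqref{slow}, on $\{tR\le r\le2R\}$ our metric and that of $Y$ agree up to a factor which tends to $1$ as $T\to\infty$, uniformly in $R$. In both spaces $r$ is the distance from the vertex, so $\{r\le tR\}$ has diameter at most $2tR$. Hence the value of $\Delta_R$ between the two spaces is at most $Ct+o(1)$. Taking $t$ small and then $T$ large makes it less than $\sigma_i/2$ for all $R$.
\end{proof}

\section{The branching theorem}
We now assemble forks and necks along an infinite tree, and prove the following.

\begin{theorem}\label{thm:branching}
Let $m\ge3$, $k\ge0$ and $v_0\in(0,1)$. There is $c=c(m+k,v_0)>0$ such that for every $v\in(0,v_0]$ there is $(Y,p)\in\cR(m,v)$ with the following property. For each $\epsilon\in(0,c]$ there is a finite set $E_\epsilon\subset B_{1/2}(p)$ such that
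\begin{enumerate}
\item[i)] $\log\#E_\epsilon\ge c\,\epsilon^{1-m}\log(1/v)$;
\item[ii)] no ball of $\R^k\times Y$ centered on $\R^k\times E_\epsilon$ is $(k+1,\epsilon)$--splitting;
\item[iii)] every point of $E_\epsilon$ is an $\epsilon$--corner of $Y$.
\end{enumerate}
\end{theorem}

\inlinesubsection{Gluing blocks}
Let $X$ be a block with a vertex $q$ of type $K$, and let $Z$ be a block whose end has type $K$. Write $Z=Z_0\cup(C_K\setminus\bar B_R(*))$ with $Z_0$ compact. For small $t>0$ we obtain a new block $X_t$ by replacing $\bar B_{tR}(q)\subset X$ with the rescaled set $tZ_0$. We say that $Z$ is \emph{inserted} at $q$. The vertices of $X_t$ are those of $Z$ and those of $X$ other than $q$, and its end is that of $X$.

Relate each point outside the replaced sets to itself, and each point of $tZ_0$ to each point of $\bar B_{tR}(q)$. This correspondence between $X_t$ and $X$ has distortion $O(t)$. Indeed, the part of a path between its first and last visit to one of these sets can be replaced, in the other space, by a path of length $O(t)$.

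\begin{lemma}\label{lem:glue}
For all sufficiently small $t$ the following hold.
\begin{enumerate}
\item An $i$--sharp vertex $x\ne q$ of $X$ is $i$--sharp in $X_t$.
\item If $q$ is $i$--sharp in $X$, then an $i$--sharp vertex $x$ of $Z$ is $i$--sharp in $X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le\sqrt t$ and $t$ small, the ball $\bar B_r(x)\subset X_t$ is isometric to the ball about $x$ in $X$ in case (1), and to the ball about $x$ in $tZ$ in case (2). For $r\ge\sqrt t$, \eqref{restrict} gives $\Delta_r(X_t,x;X,x)=O(\sqrt t)$ in case (1), and $\Delta_r(X_t,x;X,q)=O(\sqrt t)$ in case (2). The definition of $i$--sharpness involves only the finitely many numbers $\sigma_1,\dots,\sigma_i$, so this error is absorbed by slightly increasing $\tau$.
\end{proof}

\begin{lemma}\label{lem:smooth}
A block whose end has type $K'$ belongs to $\cR(m,\theta(K'))$, for any base point.
\end{lemma}

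\begin{proof}
Let $K$ be regular and $\xi_0\in\operatorname{int}K$. The graph of $M_{1/4}(h_K,\langle\xi_0,\cdot\rangle+1)$ is a block without vertices whose end has type $K$. Inserting such blocks at all vertices, we get complete smooth manifolds with $\Ric\ge0$ and asymptotic volume ratio $\theta(K')$. They converge to the given block as the scales of insertion tend to zero, and the Bishop--Gromov inequality gives the volume bound for all balls.
\end{proof}

\inlinesubsection{The tree of forks}
We will use an infinite chain of forks of increasing level, to each of which we attach a finite binary tree of forks of the same level. The changes of density along the chain are summable, so almost the whole range of densities remains available to each binary tree.

\begin{proof}[Proof of Theorem \ref{thm:branching}]
Put $\Lambda=\log(1/v)$ and $\Lambda_0=\log(1/v_0)\le\Lambda$. For $t>0$ define $\alpha(t)$ by $\alpha(t)^{m-2}=e^{-t}$, and take $\bar\alpha=\alpha(\Lambda_0/4)$ in Section 3. Let $\kappa_i=2A\beta_i^{m-1}$, with $A$ from Lemma \ref{lem:PQ}, and choose $i_0=i_0(m,v_0)$ with
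$$\sum_{i\ge i_0}\kappa_i\le\min(1,\Lambda_0/8).$$
For $i\ge i_0$ we have $1-A\beta_i^{m-1}>e^{-\kappa_i}$. Set
$$t_i=\Lambda-\sum_{j=i_0}^i\kappa_j\ge\frac{7\Lambda}8,\qquad J_i=\Big\lfloor\frac\Lambda{2\kappa_i}\Big\rfloor\ge\frac\Lambda{4\kappa_i}.$$

\emph{Step 1: the tree.} Each node of our rooted tree carries a label $(t,i)$, and $i$ is called its level. There is a chain of nodes $\nu_i$, $i\ge i_0$, with labels $(t_i,i)$, starting at the root $\nu_{i_0}$. The node $\nu_i$ has two children. One is $\nu_{i+1}$. The other is the first node of a full binary tree $\mathcal T_i$ with $J_i$ generations, whose $j$--th generation consists of $2^{j-1}$ nodes with label $(t_i-j\kappa_i,i)$.

All labels have $t\ge3\Lambda/8$, so that $\alpha(t)\le\bar\alpha$. To a node $\nu$ with label $(t,i)$ we attach the bodies $P_\nu=P_{\alpha(t),\beta_i}$ and $Q_\nu=Q_{\alpha(t),\beta_i}$. If $\nu'$ is a child of $\nu$, with label $(t',i')$, then $i'\ge i$ and $t'=t-\kappa_{i'}$. Thus both parameters $a$ and $b$ decrease from $\nu$ to $\nu'$. Together with Lemma \ref{lem:PQ} this gives
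\begin{equation}\label{parent}
P_{\nu'}\subset P_\nu,\qquad\ell(P_{\nu'})<\pi-\eta_{i'},\qquad\theta(P_\nu)\le e^{-t}=e^{-t'-\kappa_{i'}}<\theta(Q_{\nu'}).
\end{equation}
At the root we have in the same way $\theta(Q_{\nu_{i_0}})>v$.

\emph{Step 2: the pieces.} Working down from the root, we choose regular bodies $P'_\nu\subset\operatorname{int}P_\nu$ and $Q'_\nu\supset Q_\nu$, always close enough for Lemma \ref{lem:fork} to apply. At the root we require $\theta(Q'_{\nu_{i_0}})>v$.

Let $\nu'$ be a child of $\nu$, of level $i'$. As $P'_\nu\to P_\nu$ we have $P'_\nu\cap P_{\nu'}\to P_{\nu'}$, because $P_{\nu'}\subset P_\nu$ has non--empty interior. By \eqref{parent} and Lemma \ref{lem:cones} we can therefore choose $P'_\nu$ so that, for each child $\nu'$, we have $\theta(P'_\nu)<\theta(Q_{\nu'})$ and there is a regular body
$$L_{\nu'}\subset P'_\nu\cap P_{\nu'}\quad\text{with}\quad\ell(L_{\nu'})<\pi-\eta_{i'}.$$
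We then choose $Q'_{\nu'}$ so that $\theta(P'_\nu)<\theta(Q'_{\nu'})$. Note that $L_{\nu'}\subset P'_\nu\cap Q'_{\nu'}$.

For each node $\nu$, Lemma \ref{lem:fork} provides a fork with an end of type $Q'_\nu$ and two vertices of type $P'_\nu$. For each child $\nu'$ of $\nu$, Lemma \ref{lem:neck} provides a neck with an end of type $P'_\nu$ and an $i'$--sharp vertex of type $Q'_{\nu'}$.

\emph{Step 3: the gluing.} Enumerate the nodes so that each comes after its parent. Let $Y_1$ be the fork of the root, and fix a smooth point $p\in Y_1$. To get $Y_l$ from $Y_{l-1}$, insert the neck of the $l$--th node at an unused vertex of the fork of its parent, and then insert its own fork at the vertex of this neck. By Lemma \ref{lem:glue} and induction, if the scales of insertion are small enough, every vertex of $Y_l$ that comes from a fork of level $i$ is $i$--sharp.

We also take the scales so small that $p$ is not removed, and that the correspondence between $Y_{l-1}$ and $Y_l$ has distortion at most $2^{-l-2}\min(1,d_l)$. Here $d_l$ is the least distance between distinct vertices in any of $Y_1,\dots,Y_{l-1}$. Then all vertices stay within a fixed distance of $p$, and two vertices at which nothing is ever inserted stay a definite distance apart.

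By Lemma \ref{lem:smooth} and Gromov's compactness theorem, a subsequence of $(Y_l,p)$ converges to some $(Y,p)\in\cR(m,v)$. The forks in the last generation of $\mathcal T_i$ have $2^{J_i}$ vertices, at which nothing is inserted. Passing to a diagonal subsequence, for each $i$ they converge to a set $E^i\subset Y$ of $2^{J_i}$ points. After rescaling $Y$, all the $E^i$ lie in $B_{1/2}(p)$.

\emph{Step 4: conclusion.} Let $x\in E^i$ and $r>0$. As $x$ is a limit of $i$--sharp points, there are $j\le i$ and a model of level $j$ whose $\Delta_r$--distance from $(Y,x)$ is at most $2\sigma_j$. Since $\beta_j\ge\beta_i$, Lemma \ref{lem:models} shows that $E^i$ satisfies ii) and iii) for every $\epsilon\le c_1\beta_i$.

Given $\epsilon\le c_1\beta_{i_0}$, let $i\ge i_0$ be the largest index with $\epsilon\le c_1\beta_i$, and put $E_\epsilon=E^i$. Then $\beta_i<2\epsilon/c_1$, and
$$\log\#E_\epsilon=J_i\log2\ge\frac{\Lambda\log2}{8A\beta_i^{m-1}}\ge c\,\epsilon^{1-m}\Lambda,$$
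which is i).
\end{proof}

\section{Applications of the branching theorem}

\inlinesubsection{Lower bounds for the quantitative strata}
We apply Theorem \ref{thm:branching} with $m=n-k$ and take the product with $\R^k$. By Fubini's theorem, if $Y\in\cR(m,v)$ then $\R^k\times Y\in\cR(n,v)$. Observe also that, since $\log(1/v)\ge\log(1/v_0)>0$, a factor $c(n)\,v$ in front of $\exp(c\,\epsilon^{1-m}\log(1/v))$ can be absorbed by decreasing $c$ and the range of $\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Let $X=\R^k\times Y$, with base point $(0,p)$. By ii), the part of $\cS^k_\epsilon$ in the unit ball contains $B^k_{1/2}(0)\times E_\epsilon$. This set has $k$--dimensional measure $2^{-k}\omega_k\,\#E_\epsilon$, and i) gives the result.
\end{proof}

\begin{remark}
Li--Naber \cite{LN} also state a summable form of \eqref{LNconj}. On the space of Theorem \ref{thm:measure} it fails with every power weight: for $\epsilon_i=2^{-i}$ and any $q>0$,
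$$\sum_{i\ge0}\epsilon_{i+1}^{\,q}\,\cH^k\big((\cS^k_{\epsilon_{i+1}}\setminus\cS^k_{\epsilon_i})\cap B_1(p)\big)=\infty.$$
Otherwise, together with \eqref{CJN2} for $\epsilon=1$, we would get $\cH^k(\cS^k_{\epsilon_i}\cap B_1(p))=O(\epsilon_i^{-q})$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $(M_l,p_l)\in\cR(m,v)$ be smooth manifolds converging to $(Y,p)$, and let $E_l\subset M_l$ be sets of $\#E_{2\epsilon}$ points converging to $E_{2\epsilon}$. Fix $r\le1/8$ smaller than a quarter of the least distance between points of $E_{2\epsilon}$.

For large $l$, no ball of $M=\R^k\times M_l$ with center on $\R^k\times E_l$ and radius in $[r,1]$ is $(k+1,\epsilon)$--splitting, since otherwise the corresponding ball of $\R^k\times Y$ would be $(k+1,2\epsilon)$--splitting. Hence $B_r(\cS^k_{\epsilon,r})\cap B_1((0,p_l))$ contains the disjoint sets $B^k_{1/8}(0)\times B_r(x)$, $x\in E_l$. Their total volume is at least $c(n)\,v\,r^{n-k}\,\#E_{2\epsilon}$, and i) gives the result.
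\end{proof}

\inlinesubsection{The number of corners}
The lower bound in Theorem \ref{thm:corners} is Theorem \ref{thm:branching} with $k=0$ and $v_0=\frac12$. For the upper bound we use two standard facts about a space $X\in\cR(n,v)$. First, by volume convergence \cite{CC1}, $\cH^n$ is the limit of the Riemannian measures. Thus it satisfies the Bishop--Gromov inequality and
\begin{equation}\label{volumes}
v\,\omega_nr^n\le\cH^n(B_r(y))\le\omega_nr^n.
\end{equation}
Second, $X$ has the measure contraction property $\mathrm{MCP}(0,n)$ of Ohta \cite{Oht} and Sturm \cite{Stu}. We use it in the following form. Let $\Omega,\Omega'$ be bounded Borel sets, $y\in X$ and $t\in(0,1)$. If $\gamma(t)\in\Omega'$ for every constant speed minimizing geodesic $\gamma:[0,1]\to X$ from $y$ to a point of $\Omega$, then
\begin{equation}\label{MCP}
\cH^n(\Omega')\ge t^n\,\cH^n(\Omega).
\end{equation}

Fix $y\in X$ and $\epsilon\in(0,\frac12]$. Consider the shells
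$$\Omega_r=\big\{x\mid(1-\tfrac\epsilon4)r<d(x,y)\le(1+\tfrac\epsilon4)r\big\},$$
and let $f(r)$ be the ratio of $\cH^n(\Omega_r)$ to the volume of the corresponding shell in $\R^n$.

\begin{lemma}\label{lem:drop}
The function $f$ is non--increasing with values in $[v,1]$. If there is an $\epsilon$--corner at distance $r\in(0,\frac12]$ from $y$, then
$$f(2r)\le\big(1-c(n)\epsilon^{n-1}\big)f(r).$$
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{MCP}. A punctured closed ball $\bar B_r(y)\setminus\{y\}$ is a disjoint union of shells $\Omega_s$ with $s\le r$. Hence the limits of $f$ at $0$ and at $\infty$ equal those of $\cH^n(B_r(y))/(\omega_nr^n)$, and \eqref{volumes} gives $v\le f\le1$. The same decomposition shows that $\cH^n(B_r(y))\ge f(r)\,\omega_nr^n$.

Let $x$ be an $\epsilon$--corner with $d(x,y)=r$. The ball $B=B_{\epsilon r/4}(x)$ lies in $\Omega_r$, and by Bishop--Gromov
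$$\cH^n(B)\ge\Big(\frac\epsilon8\Big)^n\cH^n(B_{2r}(x))\ge\Big(\frac\epsilon8\Big)^nf(r)\,\omega_nr^n\ge c(n)\,\epsilon^{n-1}\,\cH^n(\Omega_r).$$
A minimizing geodesic from $y$ to a point of $\Omega_{2r}$ has length $2L$ with $r/2<L\le1$. Its midpoint lies in $\Omega_r$, and it does not lie in $B$ because $x$ is an $\epsilon$--corner. So \eqref{MCP} gives $\cH^n(\Omega_r\setminus B)\ge2^{-n}\cH^n(\Omega_{2r})$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corners}]
It remains to prove the upper bound. By Bishop--Gromov there is $C_1=C_1(n)$ such that a subset of $X$ of diameter $d>0$ can be partitioned into at most $C_1$ sets of diameter less than $d/4$. It is therefore enough to bound the cardinality of a finite set $E$ of $\epsilon$--corners with $\diam E\le\frac12$.

For $y\in E$, let $J(E,y)$ be the number of integers $j$ such that $2^j\le d(x,y)<2^{j+1}$ for some $x\in E$, and let $J(E)=\max_{y\in E}J(E,y)$. Keeping every second value of $j$, we find at least $J(E,y)/2$ corners whose distances from $y$ differ pairwise by a factor of at least $2$. Lemma \ref{lem:drop} then gives $(1-c(n)\epsilon^{n-1})^{J(E,y)/2}\ge v$, so that
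\begin{equation}\label{scales}
J(E)\le C(n)\,\epsilon^{1-n}\log(1/v).
\end{equation}

We claim that $\#E\le C_1^{J(E)}$, and argue by induction on $J(E)$. If $J(E)=0$ then $E$ is a single point. Otherwise let $d=\diam E>0$, and partition $E$ into at most $C_1$ non--empty sets $E'$ of diameter less than $d/4$. Every $y\in E'$ is at distance at least $d/2$ from some point of $E$. The corresponding value of $j$ is counted in $J(E,y)$ and not in $J(E',y)$. Hence $J(E')\le J(E)-1$, and the claim follows.

Combining the claim with \eqref{scales}, we obtain
$$\log N(n,v,\epsilon)\le\big(1+C(n)\,\epsilon^{1-n}\log(1/v)\big)\log C_1.$$
Since $v\le\frac12$, this completes the proof.
\end{proof}

\end{document}
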